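\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\pa}{\partial}
\newcommand{\cleq}{\preccurlyeq}
\newcommand{\ep}{\varepsilon}
\newcommand{\Bbar}{\overline{B}}

\title{An energy proof of stability for a formally determined hyperbolic inverse problem with time dependent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the Lipschitz stability theorems of Krishnan, Rakesh and Senapati for recovering the lower order coefficients of a wave operator from delayed plane waves. It uses the classical energy identity in place of a Carleman estimate. It also shows that all the coefficients are stably determined, up to gauge, without the auxiliary data in the original theorem.
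\end{abstract}

\section{Introduction}

Suppose $n\geq 1$ and $T,R>0$. Let $a$, $c$ and $b=(b^1,\dots,b^n)$ be smooth and real valued on $\R^n\times(-\infty,T]$, with support in $\{|x|\leq R,\ t\geq -R\}$. Consider the operator
\begin{gather*}
\cL=\cL_{a,b,c}:=(\pa_t-a)^2-(\nabla-b)^2+c=\Box-2a\pa_t+2b\cdot\nabla+q,\\
q:=c-a_t+\nabla\cdot b+a^2-|b|^2,
\end{gather*}
where $\nabla=\nabla_x$ and $\Box=\pa_t^2-\Delta$. We wish to recover the coefficients from the response, at time $T$, to plane waves sent from finitely many directions with a variable delay. Both the data and the unknowns are functions of $n+1$ variables. We begin with the earlier work on such formally determined problems.

For coefficients independent of $t$, the basic tool is the Carleman estimate method of Bukhgeim and Klibanov \cite{BK}. It was adapted to plane wave sources by Rakesh and Salo \cite{RS1,RS2}, and then to first order perturbations in \cite{MPS}. For coefficients depending on $x$ and $t$, Krishnan, Rakesh and Senapati \cite{KRS1} proved Lipschitz stability for the problem studied here, and they treated point sources in \cite{KRS2}. Their central idea, which we keep, is that the coefficients enter transport equations on the wave front, and that the fronts sweep out space-time as the delay varies.

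More recently, Filippas and Oksanen \cite{FO} obtained Lipschitz stability for a potential on a Lorentzian manifold foliated by null cones, again through a Carleman estimate. An $L^2$ estimate with a temporal weight also appears in \cite{ORS}. Energy identities with boundary terms on a characteristic surface have long been used in inverse problems; see, for example, \cite{RSa}. The authors of \cite{KRS1} themselves suggest that their Carleman estimate could be derived by multiplier methods.

We now formulate the problem. Let $H$ be the Heaviside function. Given a unit vector $\omega$ and a delay $\tau\in\R$, put $s=t-\tau-x\cdot\omega$, and let $U,V$ solve
\begin{equation}\label{eq:UV}
\cL U=\cL V=0,\qquad U=H(s),\quad V=\delta(s)\quad\text{for } t\ll0.
\end{equation}
We treat $\tau$ as an additional variable and work in the region
\[
Q_\omega=\{(x,t,\tau):\ \tau+x\cdot\omega\leq t\leq T\}.
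\]
The trace on the front $s=0$ of a function $w$ on $Q_\omega$ is then a function on all of space-time,
\[
w^\flat(x,t):=w(x,t,t-x\cdot\omega).
\]
Suppressing the dependence on $\omega$, define
\[
Z=\pa_t+\omega\cdot\nabla,\qquad \cT=Z-(a+\omega\cdot b),\qquad
\alpha(x,t)=\exp\int_{-\infty}^0(a+\omega\cdot b)(x+r\omega,t+r)\,dr,
\]
so that $\cT\alpha=0$. The chain rule gives
\begin{equation}\label{eq:chain}
\pa_t(w^\flat)=(w_t+w_\tau)^\flat,\qquad \nabla(w^\flat)=(\nabla w-\omega w_\tau)^\flat,\qquad Z(w^\flat)=(Zw)^\flat.
\end{equation}

Put $N=7+[n/2]$. Throughout, $M$ is a bound for the $C^N$ norms of $a$, $b$ and one of $c,q$. We write $X\cleq Y$ if $X\leq CY$ with $C$ depending only on $n,T,R,M$. In particular $\|\alpha^{\pm1}\|_{C^N}\cleq1$ and $\|[c,q]\|_{C^{N-1}}\cleq 1$.

The next two propositions describe the forward problem. They are of a standard kind, and we prove them in Section \ref{sec:forward} so that no result of \cite{KRS1} is needed.

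\begin{prop}[The plane wave solutions]\label{prop:UV}
The problems \eqref{eq:UV} have unique distributional solutions. They have the form $U=uH(s)$ and $V=\alpha\delta(s)+vH(s)$, with $u,v$ smooth on $Q_\omega$, and
\[
v=-u_\tau,\qquad \cL u=\cL v=0,\qquad u^\flat=\alpha,\qquad 2\cT v^\flat=-\cL\alpha.
\]
\end{prop}

\begin{prop}[The a priori bound]\label{prop:bound}
We have $\|u\|_{C^2(Q_\omega)}\cleq1$, the derivatives being taken in $x,t,\tau$.
\end{prop}

There is a gauge invariance. For a smooth function $\chi(x,t)$, the substitution
\begin{equation}\label{eq:gauge}
(a,b,c,u)\longmapsto(a+\chi_t,\ b+\nabla\chi,\ c,\ e^\chi u)
\end{equation}
replaces $\cL,\cT$ by $e^\chi\cL e^{-\chi}$, $e^\chi\cT e^{-\chi}$. So it preserves the equations $\cL u=0$ and $\cT u^\flat=0$. It also preserves $c$ and $d\eta$, where $\eta=a\,dt+\sum_i b^i dx^i$.

We now state the results, numbered as in \cite{KRS1}. Let $B$ be the open unit ball. \emph{In all four theorems, $\cL$ and $\acute\cL$ are operators as above whose coefficients agree outside $\Bbar\times[0,T]$.} An accent marks the objects attached to $\acute\cL$, and a bar marks differences: $\bar u=u-\acute u$, $\bar a=a-\acute a$, and so on. With $H_{\omega,\tau}=\{x:x\cdot\omega\leq T-\tau\}$ and $\|\cdot\|_{k,H_{\omega,\tau}}$ the Sobolev $H^k$ norm on this half space, we measure the data by
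\[
D_k(w)^2:=\int_{-1}^{T+1}\Big(\|w(\cdot,T,\tau)\|_{k,H_{\omega,\tau}}^2+\|w_t(\cdot,T,\tau)\|_{k-1,H_{\omega,\tau}}^2\Big)\,d\tau.
\]
Finally, let $\Omega_0=\{e^1,\dots,e^n,-e^n\}$, where the $e^i$ are the standard basis vectors.

\begin{theorem}[Stability for $q$]\label{thm:q}
If $a=\acute a$ and $b=\acute b$ then, for any one direction $\omega$,
\[
\|\bar q\|_{L^2}\cleq D_1(\bar v).
\]
\end{theorem}

\begin{theorem}[Stability for $a,b$]\label{thm:ab}
If $q=\acute q$ then
\[
\|[\bar a,\bar b]\|_{L^2}\cleq\sum_{\omega\in\Omega_0}D_1(\bar u).
\]
\end{theorem}

When no coefficient is known, we recover the gauge invariants. The last theorem is the main one.

\begin{theorem}[Uniqueness for $d\eta$ and $c$]\label{thm:unique}
If $\bar u=\bar u_t=0$ at $t=T$ for all $\omega\in\Omega_0$, $\tau\in[-1,T+1]$ and $x\in H_{\omega,\tau}$, then $c=\acute c$ and $d\eta=d\acute\eta$.
\end{theorem}

\begin{theorem}[Stability for $d\eta$ and $c$]\label{thm:abc}
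We have
\[
\|[\bar c,d\bar\eta]\|_{L^2}\cleq\sum_{\omega\in\Omega_0}\big(D_2(\bar u)+D_1(\bar v)\big).
\]
\end{theorem}

The directions, the range of delays and the a priori regularity are those of \cite{KRS1}. The statements differ in two respects.
\begin{itemize}
\item We use less data. Theorem 1.6 of \cite{KRS1} also needs $\bar u_{tt}$, $\bar\psi$, $\bar\psi_t$ and $\bar\psi_{tt}$ on $t=T$, where $\psi$ is the forward solution of $\Box\psi=c-a_t+\nabla\cdot b$. (For point sources, whether $\psi$ can be omitted is left open in \cite{KRS2}.) Theorem 1.5 of \cite{KRS1} has further hypotheses on $v$ and on two line integrals of the coefficients.
\item The estimates displayed in the arXiv version of \cite{KRS1} have the $L^1$ norm in $\tau$, although the proofs there give the $L^2$ norm, which is the one in $D_k$. This correction is necessary: Section \ref{sec:L1} shows that the three $L^1$ estimates fail.
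\end{itemize}

All the theorems come from one energy estimate. Define the truncated cone and its lift
\[
K=\{(x,t):0\leq t\leq T,\ |x|\leq1+t\},\qquad
K_\omega=\{(x,t,\tau):(x,t)\in K,\ -1\leq\tau\leq t-x\cdot\omega\},
\]
and let $\Gamma_\omega=K_\omega\cap\{t=T\}$, with the measure $dx\,d\tau$. For vector valued $w$, put
\[
E[w]=|w|^2+|w_t|^2+|\nabla w|^2.
\]

\begin{prop}[The energy estimate]\label{prop:energy}
Suppose $\Omega$ is a finite set of unit vectors, $f$ is continuous on $K$, and $w_\omega$, $\omega\in\Omega$, are smooth vector valued functions on $Q_\omega\cap\{t\geq0\}$. If, for some $A>0$,
\begin{align}
|\Box w_\omega|^2&\leq A\,(E[w_\omega]+f^2)&&\text{on }K_\omega,\label{eq:H1}\\
f^2&\leq A\sum_{\omega\in\Omega}\big(|w_\omega^\flat|^2+|Zw_\omega^\flat|^2\big)&&\text{on }K,\label{eq:H2}
\end{align}
then, with $C$ depending only on $A$, $T$ and $|\Omega|$,
\[
\int_Kf^2\leq C\sum_{\omega\in\Omega}\int_{\Gamma_\omega}E[w_\omega].
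\]
\end{prop}

The proof, in Section \ref{sec:energy}, is one integration by parts. The main saving in Theorem \ref{thm:abc}, however, comes from \eqref{eq:chain}. For a fixed delay, the trace of $u$ gives only the derivatives of $\alpha$ along the front. To reach the remaining derivative, \cite{KRS1} combines four applications of the Carleman estimate with an identity for $\cL\alpha$ and a two parameter absorption argument. By \eqref{eq:chain}, the trace of $\nabla_{x,t,\tau}u$ gives \emph{every} first derivative of $\alpha$. So Theorem \ref{thm:abc} follows by differentiating the proof of Theorem \ref{thm:ab} once. We borrow the gauge equation from \cite{KRS1}, but we solve it backward from $t=T$, which leaves the data unchanged. This is allowed because Proposition \ref{prop:energy} has no initial condition and no support condition.

We close the introduction with some facts used in the proofs. Subtracting the equations $\cL u=0$, $\cT u^\flat=0$ and their accented versions gives
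\begin{align}
\cL\bar u&=2\bar a\,\acute u_t-2\bar b\cdot\nabla\acute u-\bar q\,\acute u,\label{eq:D1}\\
\bar a+\omega\cdot\bar b&=\acute\alpha^{-1}\,\cT\bar u^\flat.\label{eq:D2}
\end{align}
The vectors $(1,\omega)$, $\omega\in\Omega_0$, form a basis of $\R^{1+n}$, so \eqref{eq:D2} implies
\begin{equation}\label{eq:D3}
|[\bar a,\bar b]|\cleq\sum_{\omega\in\Omega_0}\big(|\bar u^\flat|+|Z\bar u^\flat|\big).
\end{equation}
From the theory of the wave equation we quote only the following (see \cite[Section 23.2]{Ho} and \cite{Fr}).
\begin{itemize}
\item[(W1)] A distribution $w$ vanishing for $t\ll0$ is supported in the union of the solid forward light cones with vertices in the support of $\cL w$.
\item[(W2)] Let $m\geq l+[n/2]+1$ and let $F\in C^m(\R^n\times[t_0,T])$ be supported in a fixed compact set. The equation $\cL w=F$, with zero Cauchy data on one face of the slab, has a unique solution, and $F\mapsto w$ is bounded from $C^m$ to $C^l$.
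\end{itemize}
If $\tau>T+1$ then $\acute U$ vanishes near $\Bbar\times[0,T]$, so $\cL\acute U=0$, and $U=\acute U$ by (W1). Hence
\begin{equation}\label{eq:late}
\bar u=\bar v=0\qquad\text{for }\tau>T+1.
\end{equation}

\section{Proof of Theorem \ref{thm:q}}

Here $\alpha=\acute\alpha$ and $\cL-\acute\cL=\bar q$, so Proposition \ref{prop:UV} gives
\[
\cL\bar v=-\bar q\,\acute v,\qquad 2\cT\bar v^\flat=-\bar q\,\alpha.
\]
Since $|\acute v|+\alpha^{-1}\cleq1$, these give \eqref{eq:H1} and \eqref{eq:H2} for $\Omega=\{\omega\}$, $w_\omega=\bar v$, $f=\bar q$ and some $A\cleq1$. By Proposition \ref{prop:energy} and \eqref{eq:late},
\[
\|\bar q\|_{L^2}^2\cleq\int_{\Gamma_\omega}E[\bar v]\leq D_1(\bar v)^2.
\]

\section{Proof of Theorem \ref{thm:ab}}

Take $\Omega=\Omega_0$, $w_\omega=\bar u$ and $f=|[\bar a,\bar b]|$. Since $\bar q=0$, \eqref{eq:D1} and Proposition \ref{prop:bound} give \eqref{eq:H1}, while \eqref{eq:D3} gives \eqref{eq:H2}. By Proposition \ref{prop:energy} and \eqref{eq:late},
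\[
\|[\bar a,\bar b]\|_{L^2}^2\cleq\sum_{\omega\in\Omega_0}\int_{\Gamma_\omega}E[\bar u]\leq\sum_{\omega\in\Omega_0}D_1(\bar u)^2.
\]

\section{Proof of Theorems \ref{thm:unique} and \ref{thm:abc}}

Under the hypothesis of Theorem \ref{thm:unique}, differentiation in $\tau$ shows that $\bar v=\bar v_t=0$ at $t=T$ as well. So it is enough to prove Theorem \ref{thm:abc}. All sums over $\omega$ below are over $\Omega_0$.

\medskip\noindent\underline{The gauge.}
Let $\chi$ solve
\[
\Box\chi=\bar c-\bar a_t+\nabla\cdot\bar b\quad\text{on }\R^n\times[0,T],\qquad \chi=\chi_t=0\quad\text{on }t=T.
\]
By (W2), $\chi$ is smooth and $\|\chi\|_{C^2}\cleq1$. On $0\leq t\leq T$, make the substitution \eqref{eq:gauge} in the unaccented objects only, and keep the same names. This changes neither $\bar c$ and $d\bar\eta$, nor the values of $\bar a,\bar b,\bar u,\bar u_t$ on $t=T$. The new $a,b$ are bounded in $C^1$, and \eqref{eq:D1}--\eqref{eq:D3} still hold. In addition we now have
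\[
\bar c=\bar a_t-\nabla\cdot\bar b,\qquad\text{hence}\qquad \bar q=(a+\acute a)\,\bar a-(b+\acute b)\cdot\bar b.
\]
So $q=\acute q+\bar q$ is bounded in $C^1$, and
\begin{equation}\label{eq:f}
|[\bar c,\,d\bar\eta,\,\bar q,\,\nabla_{x,t}\bar q]|\cleq f:=|[\bar a,\,\bar b,\,\nabla_{x,t}\bar a,\,\nabla_{x,t}\bar b]|.
\end{equation}

\medskip\noindent\underline{The differentiated equations.}
Take $w_\omega=[\bar u,\nabla\bar u,\bar u_t,\bar u_\tau]$. Equation \eqref{eq:D1} and its first derivatives in $x,t,\tau$ give \eqref{eq:H1}, because of \eqref{eq:f} and the bounds on $a,b,q$ in $C^1$ and on $\acute u$ in $C^2$.

By \eqref{eq:chain}, $\bar u^\flat$ and $\nabla_{x,t}(\bar u^\flat)$ are constant linear combinations of the components of $w_\omega^\flat$. So \eqref{eq:D2} and its first derivatives in $x,t$ give
\[
|\bar a+\omega\cdot\bar b|+|\nabla_{x,t}(\bar a+\omega\cdot\bar b)|\cleq|w_\omega^\flat|+|Zw_\omega^\flat|.
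\]
Since the vectors $(1,\omega)$ form a basis, summing over $\omega$ gives \eqref{eq:H2}. As $\bar c$ and $d\bar\eta$ are supported in $K$, Proposition \ref{prop:energy} yields
\begin{equation}\label{eq:main}
\|[\bar c,d\bar\eta]\|_{L^2}^2\cleq\int_Kf^2\cleq\sum_\omega\int_{\Gamma_\omega}E[w_\omega].
\end{equation}

\medskip\noindent\underline{The terms on $t=T$.}
On $t=T$ put
\[
G_\omega=|[\bar u,\,\nabla\bar u,\,\nabla^2\bar u,\,\bar u_t,\,\nabla\bar u_t,\,\bar u_\tau,\,\nabla\bar u_\tau,\,\bar u_{t\tau}]|^2.
\]
This involves only $x,\tau$ derivatives of $\bar u$ and $\bar u_t$, so it was not affected by the gauge. By $v=-u_\tau$ and \eqref{eq:late}, in terms of the original data,
\begin{equation}\label{eq:G}
\int_{\Gamma_\omega}G_\omega\cleq D_2(\bar u)^2+D_1(\bar v)^2.
\end{equation}
The only term of $E[w_\omega]$ missing from $G_\omega$ is $\bar u_{tt}^2$. Solving \eqref{eq:D1} for $\bar u_{tt}$ and using $|\bar q|\cleq|[\bar a,\bar b]|$, we obtain
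\begin{equation}\label{eq:EG}
E[w_\omega]\cleq G_\omega+|[\bar a,\bar b]|^2\qquad\text{on }\Gamma_\omega.
\end{equation}
Now $[\bar a,\bar b](x,T)=0$ for $|x|>1$. For $|x|\leq1$, the interval $-1\leq\tau\leq T-x\cdot\omega$ has length at least $T$. So \eqref{eq:D3} and the one dimensional Sobolev inequality in $\tau$, applied to $[\bar u,Z\bar u]$, give
\[
|[\bar a,\bar b](x,T)|^2\cleq\sum_\omega\int_{-1}^{T-x\cdot\omega}G_\omega\,d\tau.
\]
Together with \eqref{eq:EG}, this bounds the right side of \eqref{eq:main} by a multiple of $\sum_\omega\int_{\Gamma_\omega}G_\omega$. The theorem follows from \eqref{eq:G}.

\section{The energy estimate}\label{sec:energy}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
We start from the classical identity
\begin{equation}\label{eq:id}
\pa_tE[w]-\nabla\cdot(2w_t\nabla w)=2w_t(\Box w+w),
\end{equation}
in which products are summed over the components of $w$. Writing $w$ for $w_\omega$, define on $K$
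\[
\rho=\sum_{\omega\in\Omega}\int_{-1}^{t-x\cdot\omega}E[w]\,d\tau,\qquad
J=\sum_{\omega\in\Omega}\int_{-1}^{t-x\cdot\omega}2w_t\nabla w\,d\tau.
\]
On $K$ we have $-1\leq t-x\cdot\omega\leq2T+1$, and therefore $|J|\leq\rho$. Differentiating and using \eqref{eq:id},
\[
\rho_t-\nabla\cdot J=\sum_{\omega}\big(E[w]+2w_t\,\omega\cdot\nabla w\big)^\flat+\sum_\omega\int_{-1}^{t-x\cdot\omega}2w_t(\Box w+w)\,d\tau.
\]
Since $E[w]+2w_t\,\omega\cdot\nabla w\geq|w|^2+|Zw|^2$, the first sum is at least $f^2/A$, by \eqref{eq:H2}. In the second sum, \eqref{eq:H1} gives, for any $\ep>0$,
\[
|2w_t(\Box w+w)|\leq\ep|\Box w|^2+(1+\ep^{-1})E[w]\leq\ep Af^2+\lambda E[w],\qquad\lambda:=1+\ep^{-1}+\ep A.
\]
Choose $\ep$ so that $\ep A\,|\Omega|\,(2T+2)=1/(2A)$. Then, at every point of $K$,
\[
\frac{f^2}{2A}\leq\rho_t-\nabla\cdot J+\lambda\rho.
\]
Multiply by $e^{\lambda t}$ and apply the divergence theorem on $K$. The face $t=0$ contributes $-\int\rho\leq0$. The face $|x|=1+t$ contributes the integral of $-e^{\lambda t}(\rho+J\cdot x/|x|)/\sqrt2\leq0$. Hence
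\[
\int_Kf^2\leq2Ae^{\lambda T}\int_{|x|\leq1+T}\rho(x,T)\,dx=2Ae^{\lambda T}\sum_\omega\int_{\Gamma_\omega}E[w_\omega].\qedhere
\]
\end{proof}

\section{The forward problems}\label{sec:forward}

Let $S=\{|x|\leq2R+T,\ -R\leq t\leq T\}$. Up to time $T$, this set contains all forward light cones with vertices in the support of the coefficients.

\subsection{Proof of Proposition \ref{prop:UV}}

Uniqueness follows from (W1). For existence we use the classical progressing wave expansion (see \cite{Fr}). For smooth $h(x,t)$ and any distribution $F$ on $\R$,
\[
\cL\big(hF(s)\big)=2(\cT h)F'(s)+(\cL h)F(s).
\]
Put $\alpha_0=\alpha$ and
\begin{equation}\label{eq:alphaj}
\alpha_{j+1}(x,t)=-\frac{\alpha(x,t)}2\int_{-\infty}^0\frac{\cL\alpha_j}{\alpha}(x+r\omega,t+r)\,dr,
\end{equation}
so that $2\cT\alpha_{j+1}=-\cL\alpha_j$. Then, for each large $m$,
\begin{equation}\label{eq:exp}
U=\sum_{j=0}^m\alpha_j\frac{s^j}{j!}H(s)+r_m
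\end{equation}
solves \eqref{eq:UV}, where $r_m$ is the solution of $\cL r_m=-(\cL\alpha_m)s^mH(s)/m!$ that vanishes for $t\ll0$. This source is $C^{m-1}$ in $(x,t,\tau)$, and it vanishes unless $(x,t)\in S$ and $s\geq0$. By (W1), $r_m=0$ for $s<0$. By (W2), applied also to the $\tau$ derivatives of the source, $r_m$ is $C^l$ in $(x,t,\tau)$ for any given $l$ once $m$ is large.

Since $U$ does not depend on $m$, we conclude that $U=uH(s)$ with $u$ smooth on $Q_\omega$, and that $\cL u=0$, $u^\flat=\alpha$, $(u_\tau)^\flat=-\alpha_1$. Finally,
\[
V=-\pa_\tau U=\alpha\delta(s)-u_\tau H(s),
\]
which gives the assertions about $v$.

\subsection{Proof of Proposition \ref{prop:bound}}

Rotate so that $\omega=e^n$, and write $x=(y,z)$ with $z\in\R$. (If $n=1$, omit $y$.) Fix $\tau$. For $w$ smooth on $Q_\omega$ and zero when $(x,t)\notin S$, put $P(t)=\int_{z\leq t-\tau}E[w]\,dx$. Then $P(t)=0$ for $t<-R$, and \eqref{eq:id} and \eqref{eq:chain} give
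\begin{equation}\label{eq:P}
P'(t)=\int_{z=t-\tau}\big(|w^\flat|^2+|Zw^\flat|^2+|\nabla_yw^\flat|^2\big)\,dy+\int_{z\leq t-\tau}2w_t(\Box w+w)\,dx.
\end{equation}

Let $k=[n/2]+1$, and let $w$ have the components $\pa_y^\beta\pa_{x,t,\tau}^\gamma(u-1)$ with $|\beta|\leq k$, $|\gamma|\leq2$. By (W1), applied to $U-H(s)$, $w$ vanishes for $(x,t)\notin S$. Differentiating $\cL(u-1)=-q$ gives $|\Box w|^2\cleq E[w]+1$.

By \eqref{eq:exp}, $w^\flat$ and its first derivatives involve only the derivatives of $\alpha_j$ of order at most $k+3-j$, for $j=0,1,2$. These are bounded, because \eqref{eq:alphaj} gives $\|\alpha_j\|_{C^{N-2j}}\cleq1$ and $k+5\leq N$. So \eqref{eq:P} gives $P'\cleq P+1$, and $P\cleq1$ by Gronwall's inequality, uniformly in $\tau$. The embeddings $H^k(\R^{n-1})\subset L^\infty$ in $y$ and $H^1\subset L^\infty$ on a half line in $z$ now give $|\pa^\gamma_{x,t,\tau}(u-1)|^2\cleq P\cleq1$ for $|\gamma|\leq2$.

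\section{The norm in the delay}\label{sec:L1}

This section is not used in the proofs above. We show that Theorems \ref{thm:q}, \ref{thm:ab} and \ref{thm:abc} fail if the $L^2$ norm in $\tau$ is replaced by the $L^1$ norm, even when the $\bar u_{tt}$ and $\bar\psi$ terms of \cite{KRS1} are included.

Fix a nonzero smooth $\phi$ supported in the unit ball of $\R^{n+1}$, and put
\[
\Phi=\prod_{\omega\in\Omega_0}(\pa_t+\omega\cdot\nabla)^2\phi,\qquad g(x,t)=\kappa\,\Phi\Big(\frac x\ep,\frac{t-T/2}\ep\Big).
\]
Since $\phi$ has compact support, $\Phi$ and $\Phi_t$ are nonzero. Here $\ep$ is small, and $\kappa>0$ is so small that the a priori bounds hold. Take $\acute\cL=\Box$, $b=0$, $\omega\in\Omega_0$ and
\[
\begin{array}{llll}
\text{for Theorem \ref{thm:q}:}& a=0,\ q=g,& w=v,& m=0;\\
\text{for Theorem \ref{thm:ab}:}& a=g,\ q=0,& w=u-1,& m=0;\\
\text{for Theorem \ref{thm:abc}:}& a=g,\ q=0,& w=[u-1,\nabla_{x,t,\tau}u],& m=1.
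\end{array}
\]
In the last case $c=g_t-g^2$ and $\Box\psi=-g^2$, so the $\bar\psi$ terms are $O_\ep(\kappa^2)$. In each case the left side of the estimate is at least $C_0\kappa\ep^{(n+1)/2-m}-O_\ep(\kappa^2)$, with $C_0>0$ independent of $\ep,\kappa$.

If the front $s=0$ misses the support of $g$, then $V=\delta(s)$ in the first case and $U=H(s)$ in the other two. So $w=0$ for $\tau$ outside an interval of length $3\ep$.

For $j=1,2$, let $g_j$ be the solution of $Z^jg_j=g$ that vanishes for $t\ll0$. By the choice of $\Phi$, it is supported in the ball of radius $\ep$ about $(0,T/2)$, and $|\pa^\gamma g_j|\leq C_\gamma\kappa\ep^{j-|\gamma|}$. In the first case $v^\flat=-g_1/2$. In the other two, $u^\flat-1=g_1$ and $v^\flat=-\Box g_2/2$, up to errors that are $O_\ep(\kappa^2)$ in $C^2$. Hence, up to such errors, $w^\flat$ and its first derivatives are $O(\kappa\ep^{-m})$ and supported in that ball, which meets each front in a set of measure $O(\ep^n)$.

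In each case $|\Box w|^2\cleq E[w]$, so \eqref{eq:P} and Gronwall's inequality give
\[
P(T)^{1/2}\leq C\kappa\ep^{n/2-m}+O_\ep(\kappa^2).
\]
This quantity controls all the norms of $\bar u,\bar v$ that occur in the estimate at delay $\tau$. The $L^1$ form of the right side is therefore at most $C\kappa\ep^{n/2+1-m}+O_\ep(\kappa^2)$. If the $L^1$ estimate held, dividing by $\kappa$ and letting $\kappa\to0$ would give $C_0\leq C\ep^{1/2}$ for all small $\ep$, which is impossible.

\begin{thebibliography}{99}

\bibitem{BK} A.~L. Bukhgeim and M.~V. Klibanov. Uniqueness in the large of a class of multidimensional inverse problems. \emph{Dokl. Akad. Nauk SSSR} 260 (1981), 269--272.

\bibitem{FO} S. Filippas and L. Oksanen. Stability for a formally determined Lorentzian inverse problem. arXiv:2610.10413, 2026.

\bibitem{Fr} F.~G. Friedlander. \emph{The Wave Equation on a Curved Space-Time}. Cambridge University Press, 1975.

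\bibitem{Ho} L. H\"ormander. \emph{The Analysis of Linear Partial Differential Operators III}. Springer, 1985.

\bibitem{KRS1} V.~P. Krishnan, Rakesh and S. Senapati. Stability for a formally determined inverse problem for a hyperbolic PDE with space and time dependent coefficients. arXiv:2010.11726, 2020.

\bibitem{KRS2} V.~P. Krishnan, Rakesh and S. Senapati. Point sources and stability for an inverse problem for a hyperbolic PDE with space and time dependent coefficients. arXiv:2203.05771, 2022.

\bibitem{MPS} C.~J. Mero\~no, L. Potenciano-Machado and M. Salo. The fixed angle scattering problem with a first-order perturbation. \emph{Ann. Henri Poincar\'e} 22 (2021).

\bibitem{ORS} L. Oksanen, Rakesh and M. Salo. Semiglobal uniqueness for the Lorentzian Calder\'on problem. arXiv:2608.13116, 2026.

\bibitem{RSa} Rakesh and P. Sacks. Uniqueness for a hyperbolic inverse problem with angular control on the coefficients. arXiv:1012.3673, 2010.

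\bibitem{RS1} Rakesh and M. Salo. Fixed angle inverse scattering for almost symmetric or controlled perturbations. \emph{SIAM J. Math. Anal.} 52 (2020).

\bibitem{RS2} Rakesh and M. Salo. The fixed angle scattering problem and wave equation inverse problems with two measurements. \emph{Inverse Problems} 36 (2020), 035005.

\end{thebibliography}

\end{document}
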